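# Dynamic Colored Range Reporting in Constant Time per Color

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a fully dynamic data structure that reports the $k$ distinct colors in an axis-parallel rectangle in optimal $O(\log N/\log\log N+k)$ expected time, where $N$ is the number of points. For three-dimensional boxes, three-dimensional halfspaces, and planar disks we obtain $O(\log^2N+k)$ expected time. Updates take polylogarithmic amortized time, and every answer is correct with high probability. For each of these ranges, this is the first data structure that combines polylogarithmic insertions and deletions with $\log^{O(1)}N+O(k)$ query time.

## 1 Introduction

In the colored range reporting problem every point of a set $S$ has a color. A query with a range $Q$ asks for the set $\mathrm{col}(Q)$ of distinct colors that occur in $Q\cap S$. Colors represent categories, so this is the geometric form of a database query with duplicate elimination; see the survey [16]. The range may contain far more points than colors, and the goal is a query time of $\log^{O(1)}N+O(k)$, where $N=|S|$ and $k=|\mathrm{col}(Q)|$. We reach this goal for dynamic point sets in two and three dimensions.

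We use the word RAM with words of $\Omega(\log N)$ bits. Colors, coordinates, and the parameters of a query are integers that fit into a word. Our data structures are Monte Carlo with one-sided error. Every reported color occurs in the range and is reported once, and the probability that a query misses any color is at most $N^{-\gamma}$, for an arbitrary integer constant $\gamma\ge1$. The sequence of operations must not depend on the random bits.

The static problem has $\log^{O(1)}N+O(k)$ solutions with near-linear space for rectangles and for three-dimensional boxes [13]. For three-dimensional halfspaces, the near-linear space structures of Chan, He, and Nekrich [11] and of Afshani, Nekrich, and Staals [2] need more than constant time per color even without updates. Gupta, Janardan, and Smid [17] began the study of the dynamic problem and obtained $O(\log N+k)$ query time in one dimension. In the plane, the best fully dynamic result known to us is due to Chan and Huang [12], who spend $\log^{1/2+o(1)}N$ time per color; see Table 1. To our knowledge it was open whether constant time per color is compatible with polylogarithmic updates, even for planar quadrants.

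| Range | Ref. | Query | Update |
|---|---|---|---|
| rectangle | [13] | $O(\log\log U+k)$ | - |
| | [12] | $O(\log^{1+o(1)}N+k\log^{3/4+o(1)}N)$ | $O(\log^{3/2+o(1)}N)$ |
| | [12] | $O(\log^{1+o(1)}N+k\log^{1/2+o(1)}N)$ | $O(\log^{2+o(1)}N)$ |
| | * | $O(\log N/\log\log N+k)$ | $O(\log^{4+\varepsilon}N)$ |
| 3-d box | [13] | $O(\log N/\log\log N+k)$ | - |
| | * | $O(\log^2N+k)$ | $\log^{O(1)}N$ |
| 3-d halfspace, disk | [11] | $O((k+1)\log N)$ | - |
| | [2] | $O(\log N+k\log(C/k)\sqrt{\log N})$ | - |
| | [16]+[10] | $O((k+1)\log^3N)$ | $O(\log^5N)$ |
| | * | $O(\log^2N+k)$ | $\log^{O(1)}N$ |

Table 1: Colored range reporting in $N\log^{O(1)}N$ space. Here $U$ bounds the coordinates, $C$ is the total number of colors, and $\varepsilon>0$ is any constant. A dash indicates a static structure. Starred rows are new and are Monte Carlo.

The obstacle is duplication. Range trees and the logarithmic method split a query into about $\log N/\log\log N$ or more subqueries when updates are polylogarithmic, and every subquery may return the same $k$ colors. The general reduction to range emptiness [16] avoids duplicates, but it performs at least one search per color.

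Our planar query time is optimal: with polylogarithmic word size and update time, deciding whether a rectangle is empty already takes $\Omega(\log N/\log\log N)$ time [4]. Compared with [12], we pay with a larger exponent in the update time, and we allow a small probability of error. Our halfspace bound is within a $\log\log N$ factor of Chan's $O(\log^2N/\log\log N+k)$ bound for dynamic *uncolored* reporting [9].

A related design is the external memory structure of Nekrich [20]. It answers queries on small sets in $O(1+k/B)$ I/Os, where $B$ is the block size, by keeping approximate boundaries for geometrically growing parameters $t$ and using each of them until $\Theta(t)$ updates have accumulated. It places such small structures in a tree with fan-out $B^{\Theta(1)}$, where one search serves all values of a coordinate that has few values. In our structures a machine word plays a role similar to that of the block. A word holds $B\approx\log N/\log\log N$ short signatures of colors, and for this value $\log_BN=\Theta(B)$. Hence $O(\log_BN)$ subqueries that cost $O(1+k/B)$ each take $O(B+k)$ time in total, however much their answers overlap.

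Section 2 shows how $O(B)$ small sets of colors can be united within this budget, and reduces general queries to queries with small answers. Section 3 treats rectangles. Section 4 treats three-dimensional queries, where nested range trees would produce too many subqueries. There we replace the colors by polylogarithmically many *types*, maintain approximate boundaries lazily for each type, and search all types at once. The static structure used for this search is constructed in section 5.

Several other ingredients are known. Packed signatures were used for set operations in [7, 18], and testing set equality by a checksum goes back to [25]. The random tree on colors is from [11]; queries with bounded answers and bit packing also appear in [11, 12]. Removing elements that lie in many conflict lists, and reinserting a list after many deletions, is Chan's technique [8, 10]. The overlay in section 5 follows [2]. Separation by residues and isolation by sampling are standard; see, e.g., [15, 23]. Our contributions are the checked union, which never looks up repeated occurrences of a color, and the three-dimensional structure that describes the colors in a range by only $O(B)$ precomputed lists.

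## 2 Uniting Small Sets of Colors

We rebuild the entire data structure with fresh random bits after every $|S|/2$ updates, by inserting the current points into an empty structure. It therefore suffices to consider one phase. From now on $N=\Theta(|S|)$ is a power of two that exceeds a suitable constant and bounds the number of updates in the phase, including the initial insertions. Colors are renamed $0,\dots,N-1$ in order of first appearance. We set
$$L=\log_2N,\qquad B=\lceil L/\log_2L\rceil .$$
Equal coordinates in search trees are ordered by point identifiers. A *fusion tree* on $L^{O(1)}$ keys uses linear space, is built in linear time, and finds the rank of a query key in $O(1)$ time [21].

Fix an integer $K$ with $B\le K\le L^2$. A *color list* is a sequence of at most $K+1$ distinct colors. Given $r=O(B)$ preprocessed color lists $A_1,\dots,A_r$ with union $X$, we want to output $X$, or to answer "large" if $|X|>K$. The lists may have $\Theta(BK)$ entries, but we will spend only $O(K)$ time.

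**Sketches.** Let $s=\lfloor\delta B\rfloor$ for a small constant $\delta>0$, and let $g=\lceil6(K+1)/s\rceil=O(K/B)$. For every color $c$ we draw and tabulate three independent uniform values:

- a *bucket* $\beta(c)\in[1,g]$;
- a *signature* $\sigma(c)\in[1,L^5]$;
- a *fingerprint* $\varphi(c)\in[1,N^{\gamma+2}]$.

The *sketch* of a color list $A$ contains the sum $\Phi(A)=\sum_{c\in A}\varphi(c)$. For every bucket $j$ it also contains the array $A[j]$ of the colors of $A$ in that bucket, in list order, the length of $A[j]$, and one word with the signatures of the first $\min(s,|A[j]|)$ colors of $A[j]$. A sketch is built in $O(K)$ time.

If $K=B$, then $g=O(1)$, and the prefixes of $A$ can share the arrays $A[j]$. In this case the sketches of all prefixes of $A$ take $O(|A|+1)$ time and space in total.

**Union Procedure.** For each bucket $j$ we process $A_1[j],\dots,A_r[j]$ in this order. We maintain a *state* with one entry for every signature seen so far. The entry holds the signature, its number of occurrences, and the list index and array position of its first occurrence. If some $A_i[j]$ has more than $s$ colors, or more than $s$ entries are needed, we declare the bucket *full* and stop processing it.

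An entry has $O(\log L)$ bits. For sufficiently small $\delta$, the state, the next word of signatures, its length, and the index $i$ occupy at most $L/2$ bits together. So the next state can be read from a table that is precomputed in $o(N)$ time. All buckets are processed in $O(rg)=O(K)$ time.

Let $d_j=s+1$ if bucket $j$ is full, and let $d_j$ be the number of entries in its final state otherwise. We finish as follows.

1. If $\sum_jd_j>K$, we answer "large".
2. Otherwise, if no bucket is full, we fetch for every entry $e$ the color $c_e$ of its first occurrence. Let $m_e$ be the number of occurrences recorded in $e$. If $\sum_i\Phi(A_i)=\sum_em_e\varphi(c_e)$, we output the colors $c_e$.
3. If no answer has been given, we read all lists and compute $X$ with a marking array indexed by colors. We output $X$ if $|X|\le K$ and answer "large" otherwise.

Steps 1 and 2 take $O(K)$ time, and step 3 takes $O(BK)$ time.

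**Analysis.** Bucket $j$ contains at least $d_j$ colors of $X$, so the answer "large" is always correct. The colors $c_e$ are distinct members of $X$, and they do not depend on $\varphi$. Suppose that some $c\in X$ is not among them. Then $\varphi(c)$ has a positive coefficient on the left side of the test in step 2 and does not occur on the right side. When all other fingerprints are fixed, at most one value of $\varphi(c)$ passes the test. Hence the error probability is at most $N^{-\gamma-2}$.

To bound the time, let $X'=X$ if $|X|\le K$, and let $X'$ consist of the $K+1$ smallest colors of $X$ otherwise. A bucket receives at most $s/6$ colors of $X'$ in expectation. By the Chernoff bound, some bucket receives more than $s$ of them with probability at most $g2^{-s}\le1/L$. Two colors of $X'$ share a signature with probability at most $\binom{K+1}{2}L^{-5}\le1/L$.

Suppose that neither event occurs. Then $d_j$ is at least the number of colors of $X'$ in bucket $j$. If $|X|>K$, we stop in step 1. If $|X|\le K$, no bucket is full and every signature belongs to one color of $X$, so we stop in step 2. Thus step 3 is reached with probability at most $2/L$, and we have proved the following.

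**Lemma 1** *Let $X$ be the union of $O(B)$ color lists that do not depend on $\beta,\sigma,\varphi$. Given their sketches, in $O(K)$ expected time we can either certify that $|X|>K$ or output a subset of $X$. The probability that a proper subset is output is at most $N^{-\gamma-2}$.*

### 2.1 Queries with Many Colors

A *$K$-cover* of a range $Q$ is a collection of $O(B)$ color lists whose union $X$ satisfies two conditions:

(i) $X\subseteq\mathrm{col}(Q)$;

(ii) $X=\mathrm{col}(Q)$ or $|X|>K$.

A *$K$-cover structure* maintains a set of points and, given $Q$, returns pointers to the sketches of a $K$-cover in $O(K)$ time. The lists must not depend on $\beta,\sigma,\varphi$. The structure may use its own random bits; then (i) must always hold, and (ii) may fail with probability $O(N^{-\gamma-2})$. We measure its update time and space *per update*, averaged over a sequence of at most $N$ updates that starts from the empty set.

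We assign the colors to the leaves of a complete binary tree of depth $L$ by a random permutation. Each node has a $K$-cover structure for the points whose colors lie below it, so an update affects $L+1$ structures. A query starts at the root. In a visited node we obtain a cover and apply Lemma 1. If the answer is "large", we visit both children; otherwise we report the output. The answer in a leaf is never "large".

The nodes where we report partition the set of colors. Hence no color is reported twice, and the probability of missing a color is at most $2N\cdot O(N^{-\gamma-2})\le N^{-\gamma}$.

Call a node *crowded* if more than $K$ colors of $\mathrm{col}(Q)$ lie below it. Only the root and the children of crowded nodes can be visited. This set of nodes is determined by the permutation, and for a fixed permutation each of them costs $O(K)$ expected time. The expected number of pairs of colors of $\mathrm{col}(Q)$ that have a common ancestor at depth $d$ is at most $k^2/2^{d+1}$. A crowded node accounts for at least $K^2/2$ such pairs. So the expected number of crowded nodes is at most
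$$\sum_{d\ge0}\min\Bigl(2^d,\frac{k^2}{K^22^d}\Bigr)=O(1+k/K).$$

**Lemma 2** *A $K$-cover structure for a family of ranges yields a data structure that answers colored reporting queries for this family in $O(K+k)$ expected time, with one-sided error probability at most $N^{-\gamma}$. The update time and the space grow by a factor $O(L)$.*

### 2.2 Adding a Side to the Query

Let $R$ vary over a family of orthogonal ranges, and let $z$ be a coordinate. Suppose that we have $K$-cover structures for the ranges $R\cap\{z\ge d\}$ and for the ranges $R\cap\{z\le e\}$. We obtain one for $R\cap\{d\le z\le e\}$ by the usual range tree reduction, using a large fan-out to keep the search short.

We store the $z$-coordinates, one per leaf, in a weight-balanced B-tree [5] with branching parameter $\Delta=\lceil L^{\varepsilon/3}\rceil$. Its height is $O(B)$ and its nodes have $O(\Delta)$ children. A node on level $j$ has $O(\Delta^j)$ leaf descendants and is split only after $\Omega(\Delta^j)$ insertions below it. Keys of deleted points stay in the tree. Each internal node has a fusion tree on its routing keys. For every run of consecutive children, it also has both given structures on the current points below that run.

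A query descends while $d$ and $e$ are routed to the same child. If it reaches a leaf, we test one point and build a sketch directly. Otherwise $d$ and $e$ are routed to children $i<i'$ of some node. We query child $i$ with $R\cap\{z\ge d\}$ and the run $i+1,\dots,i'$ with $R\cap\{z\le e\}$. Together the two covers satisfy (i) and (ii). The time is $O(B+K)=O(K)$.

An update changes $O(\Delta^2)$ structures per level. When a node on level $j$ is split, we rebuild the structures of its two halves and of its parent by $O(\Delta^{j+3})$ insertions. This amounts to $O(\Delta^3)$ amortized insertions per level, and $B\Delta^3=O(L^{1+\varepsilon})$.

**Lemma 3** *Given $K$-cover structures for the ranges $R\cap\{z\ge d\}$ and $R\cap\{z\le e\}$, there is a $K$-cover structure for the ranges $R\cap\{d\le z\le e\}$ whose update time and space are larger by a factor $O(L^{1+\varepsilon})$.*

## 3 Colored Reporting in Two Dimensions

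In this section $K=B$. We first consider three-sided ranges $Q=[a,b]\times[y_0,+\infty)$.

**Data Structure.** The *height* of a color in a point set $P$ is the largest $y$-coordinate of a point of $P$ with that color. Let $\mathrm{top}(P)$ be the list of the $K+1$ highest colors of $P$, or of all its colors if there are fewer, in order of decreasing height.

We keep the points, sorted by $x$-coordinate, in the leaves of a $(\Delta,2\Delta)$-tree with $\Delta=\lceil L^{\varepsilon/3}\rceil$. Let $P(v,i,j)$ be the set of points below children $i,\dots,j$ of a node $v$. For all $i\le j$, the node $v$ stores the list $\mathrm{top}(P(v,i,j))$, a fusion tree on the heights in this list, and the sketches of all its prefixes. It also stores a fusion tree on its routing keys.

**Search Procedure.** We follow the search paths of $a$ and $b$ and, in $O(B)$ time, split the points with $x$-coordinates in $[a,b]$ into $O(B)$ sets $P(v,i,j)$. For each set we find in $O(1)$ time the prefix of its list that consists of the colors of height at least $y_0$. All colors in this prefix belong to $\mathrm{col}(Q)$. Moreover, the prefix either contains every color of $P(v,i,j)\cap Q$ or has $K+1$ colors. Hence the prefixes form a $K$-cover of $Q$.

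**Space Usage and Updates.** Suppose that a set $P$ is divided into parts, and that a color $c\in\mathrm{top}(P)$ attains its height in the part $P'$. Every color that is higher than $c$ in $P'$ is also higher than $c$ in $P$, so $c\in\mathrm{top}(P')$. Therefore each list of $v$ can be computed by merging the lists $\mathrm{top}(\cdot)$ of its children, in $O(\Delta K\log L)$ time. An update, including splits and merges, affects $O(B)$ nodes. We recompute them bottom-up in $O(B\Delta^3K\log L)=O(L^{2+\varepsilon})$ time.

A node with $n_v$ points below it uses $O(\Delta^2\min(K,n_v))$ words. If the tree holds $n$ points, the root uses $O(\Delta^2n)$ words and level $j$ below the root uses $O(\Delta^2n\min(1,K/\Delta^j))$ words, where levels are counted from the leaves. Since $K=\Delta^{O(1)}$, the sum is $O(\Delta^2n)$.

**Lemma 4** *There is a $B$-cover structure for three-sided ranges that uses $O(L^{2+\varepsilon})$ time and $O(L^\varepsilon)$ space per update.*

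Ranges that are unbounded downwards are symmetric. We apply Lemma 3 to the $y$-coordinate, then apply Lemma 2, and rescale $\varepsilon$.

**Theorem 1** *There is an $O(N\log^{2+\varepsilon}N)$ space data structure that reports the $k$ distinct colors in an axis-parallel rectangle in $O(\log N/\log\log N+k)$ expected time, with one-sided error probability at most $N^{-\gamma}$. It supports insertions and deletions in $O(\log^{4+\varepsilon}N)$ amortized time.*

## 4 Colored Reporting in Three Dimensions

In this section $K=L^2$. We treat lower halfspaces and dominance ranges together by associating a function $f_p$ on $\mathbb R^2$ with each point $p$:

- for halfspaces, $f_p(u)=p.z-u_1\,p.x-u_2\,p.y$;
- for dominance, $f_p(u)=p.z$ if $p.x\le u_1$ and $p.y\le u_2$, and $f_p(u)=+\infty$ otherwise.

A query is a pair $q=(u,z)$, and the points of a set $P$ in its range are $P(q)=\{p\in P: f_p(u)\le z\}$.

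We use $t$-approximate boundaries [24], also called shallow cuttings, only through their conflict lists. The following statement is proved in [19, 14] for halfspaces and in [1, 3] for dominance.

**Fact 1** *There is a constant $\alpha$ with the following property. For any set $P$ of $n$ points and any $t\ge1$, one can deterministically compute in $n\log^{O(1)}(2n)$ time a family of subsets of $P$, called conflict lists, such that each has size at most $\alpha t$, their total size is at most $\alpha n$, and every set $P(q)$ of size at most $t$ is contained in one of them.*

For $t\ge n$ the family is $\{P\}$. General position is not needed, because a subset cut off by a range can still be cut off after an infinitesimal perturbation of $P$.

**Overview.** We replace each point of color $c$ by $KL$ copies called *elements*, one for each of the first $KL$ primes $\rho$. The copy for $\rho$ has the *type* $(\rho,\,c\bmod\rho)$. There are $L^{O(1)}$ types, and at most $NKL\le N^2$ elements are ever inserted. An element is *live* until it is deleted. We will see that one live element of every type present in the range is enough to obtain a $K$-cover.

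The elements are stored in at most $2B$ *layers*. A layer is built on a set $H$ of live elements, its *ground set*. It *rejects* at most $|H|/(2L)$ of them and *owns* the others. Later it loses ownership of an element when the element is deleted or *evicted*, and it never gains new elements. Rejected and evicted elements are passed to younger layers, but they remain in the ground set. Each layer contributes one color list to a query.

**Boundaries of a Layer.** Let $n=|H|$ and $\ell=2L$, and let $t_i=2^{\ell-i}$ for $0\le i\le\ell$. Thus $t_0\ge n$ and $t_\ell=1$. Let $D=4\alpha L(\ell+1)$.

The following is done separately for each type. Let $P_0$ be the set of elements of $H$ with this type. For $i=0,\dots,\ell$, we compute the family $\Gamma_i$ of Fact 1 for $P_i$ and $t_i$. An element that lies in more than $D$ lists of $\Gamma_i$ is *heavy*. We remove the heavy elements from the lists of $\Gamma_i$, and we obtain $P_{i+1}$ by removing them from $P_i$.

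Each round finds at most $\alpha|P_0|/D$ heavy elements. Over all rounds and types, at most $n/(4L)$ elements are heavy, and the layer rejects them. Every element of $H$ now lies in at most $D(\ell+1)$ conflict lists.

Each conflict list counts its deleted elements. A list of $\Gamma_i$ *expires* as soon as its counter is at least $t_i/4$. At that moment all its elements that the layer still owns are evicted.

For a query $q$ and a type, let $i(q)$ be the largest $i\le\ell$ with $|P_i(q)|\le t_i$. It exists because $t_0\ge n$, and it depends only on $q$, the type, and the ground set. For $i=i(q)$ we have $|P_{i+1}(q)|\le|P_i(q)|\le t_i$.

**Fact 2** *Suppose that the layer owns an element $p\in P_0(q)$, and let $i=i(q)$. Then more than $t_i/4$ elements of $P_{i+1}(q)$ are live.*

*Proof*: Since $p$ is not heavy, $p\in P_{i+1}(q)$. We have $|P_{i+1}(q)|>t_i/2$. For $i<\ell$ this follows from the maximality of $i$, and for $i=\ell$ it follows from $t_\ell=1$. By Fact 1 and the construction, some list of $\Gamma_i$ contains $P_{i+1}(q)$. This list has not expired, because it contains $p$ and the layer still owns $p$. Hence fewer than $t_i/4$ of its elements have been deleted. $\square$

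**Witnesses of a Layer.** For every type and every $i\le\ell$ we draw $16(\gamma+5)L$ independent *samples* $R\subseteq P_{i+1}$. Each element of $P_{i+1}$ joins a sample independently with probability $1/(2t_i)$. An element $p$ is a *witness* for $q$ if $R(q)=\{p\}$ for some sample $R$. A query has $L^{O(1)}$ witnesses, and they all lie in its range.

We number the elements of $H$ by distinct $\ell$-bit strings. For each sample and each bit position, we split the sample into two *groups* according to that bit. Let $G_1,\dots,G_M$ be the groups of all samples of all types; then $M=L^{O(1)}$. The *pattern* of $q$ is the set $\{a: G_a(q)\ne\emptyset\}$.

The pattern determines the witnesses. Indeed, $|R(q)|=1$ if and only if, for every bit position, exactly one of the two groups of $R$ appears in the pattern. In that case the groups that appear spell out the number of the witness.

We apply Lemma 6 of section 5 to the groups. In $nL^{O(1)}$ time it produces $nL^{O(1)}$ *cells*, each labeled with a set of group indices. For any $q$, it finds a cell whose label is the pattern of $q$ in $O(L\log L)$ time. For each cell $\tau$ we decode its label as above into a set $W(\tau)\subseteq H$, with at most one element per sample.

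Let $T=\sum_\tau|W(\tau)|\le nL^{O(1)}$. An element is *popular* if it lies in more than $4LT/n$ sets $W(\tau)$. There are at most $n/(4L)$ popular elements. The layer rejects them and removes them from all sets $W(\tau)$. Now every element lies in $L^{O(1)}$ of these sets, and the layer has rejected at most $n/(2L)$ elements in total.

Finally, each cell $\tau$ stores the sketch of a color list $A(\tau)$. This list consists of the distinct colors of the live elements of $W(\tau)$, truncated to the smallest $K+1$ colors if there are more. The whole layer is built in $nL^{O(1)}$ time, whatever the random choices are.

**Supporting Insertions.** There are levels $1,\dots,2B$, and each holds at most one layer. Let $o_j$ be the number of elements owned by the layers on levels $1,\dots,j$.

A new or evicted element $p$ is *placed* by a variant of the logarithmic method [6]. We find the smallest $j\ge1$ with $o_j<L^j$; it exists because $L^{2B}\ge N^2$. We discard the layers on levels $1,\dots,j$. On level $j$ we build a layer whose ground set consists of $p$ and the elements that those layers owned. The elements it rejects form the ground set of a new layer on level $j-1$, and so on until nothing is rejected.

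The new ground set on a level $i<j$ has at most $L^i/2$ elements. A layer on level 1 rejects at most $L/(2L)<1$ elements, so the process ends there at the latest. Afterwards $o_i\le L^i/2$ for all $i<j$.

A placement that reaches level $j$ costs $L^{j+O(1)}$ time. If $j>1$, it requires $o_{j-1}\ge L^{j-1}$. A placement that stays below level $j$ raises $o_{j-1}$ by one, and deletions and evictions do not raise it. So at least $L^{j-1}/2$ placements have occurred since the last one that reached level $j$ or higher, or since the start of the phase. Summing over the levels, a placement costs $L^{O(1)}$ amortized time.

**Supporting Deletions.** Each element has pointers to its occurrences in all layers whose ground sets contain it. When it is deleted, we recompute $A(\tau)$ and its sketch for every set $W(\tau)$ that contains it, and we increment the counters of its conflict lists. This takes $L^{O(1)}$ time. Then we place the evicted elements one at a time.

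A list of $\Gamma_i$ expires at most once, after at least $t_i/4$ increments, and it evicts at most $\alpha t_i$ elements. An eviction increments no counter. Hence a deletion causes at most $4\alpha\cdot D(\ell+1)\cdot2B=L^{O(1)}$ amortized placements.

An update of a point consists of $KL$ updates of elements, so it takes $L^{O(1)}$ amortized time. This bound holds for all random choices. In particular, the space is $L^{O(1)}$ per update, and at most $NL^{O(1)}\le N^2$ layers are built during the phase.

**Fact 3** *Between updates every live element has exactly one owner. The owner is the youngest existing layer whose ground set contains the element.*

*Proof*: An element enters new ground sets only during a placement in which it has no owner. It is then passed through layers in the order of their construction, until one of them does not reject it and becomes its owner. It enters no further ground set until it is evicted or this owner is discarded. In both cases the process is repeated before the update ends. $\square$

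**Search Procedure.** In every layer we find a cell $\tau$ labeled with the pattern of $q$ and return the sketch of $A(\tau)$. This gives at most $2B$ lists in $O(BL\log L)=O(K)$ time.

**Fact 4** *With probability at least $1-N^{-\gamma-2}$ the following holds. For every type that has a live element in the range of $q$, the set $W(\tau)$ of some cell found by the search contains a live element of this type.*

*Proof*: Here "live" refers to the time of the query, so the set of live elements is fixed by the sequence of operations. Consider the $\nu$-th layer built in the phase and a type, and let $i=i(q)$. Call this pair *unlucky* if $P_{i+1}(q)$ has more than $t_i/4$ live elements, but none of them is a witness for $q$ in this layer.

Condition on all random choices made before the samples of this layer are drawn. This fixes $i$ and $P_{i+1}(q)$. Suppose that $P_{i+1}(q)$ has more than $t_i/4$ live elements. Since $|P_{i+1}(q)|\le t_i$, for each sample $R$ of $P_{i+1}$ the set $R(q)$ consists of a single live element with probability at least
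$$\frac{t_i}{4}\cdot\frac1{2t_i}\Bigl(1-\frac1{2t_i}\Bigr)^{t_i}\ge\frac1{16}.$$
So the pair is unlucky with probability at most $(15/16)^{16(\gamma+5)L}\le N^{-\gamma-5}$. There are at most $N^2$ values of $\nu$ and at most $N$ types. With probability at least $1-N^{-\gamma-2}$ no pair is unlucky, and we assume this from now on.

Fix a type that has a live element in the range. Let $\Lambda$ be the youngest layer that owns such an element. By Fact 2, $q$ has a live witness $p'$ of this type in $\Lambda$. The element $p'$ lies in the ground set of $\Lambda$, so by Fact 3 its owner is $\Lambda$ or a younger layer. It also lies in the range, so by the choice of $\Lambda$ its owner is not younger. Thus $\Lambda$ owns $p'$. In particular $p'$ is not popular in $\Lambda$, and it belongs to $W(\tau)$ for the cell $\tau$ found in $\Lambda$. $\square$

Let $X$ be the union of the returned lists. Each color in $X$ is the color of a live witness, so condition (i) always holds.

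To prove (ii), assume the event of Fact 4, and suppose that $|X|\le K$ and $c\in\mathrm{col}(Q)\setminus X$. Since $|X|\le K$, no returned list was truncated. For $c'\in X$ we have $0<|c-c'|<2^L$, so $c-c'$ has fewer than $L$ prime divisors. Hence one of our $KL$ primes, say $\rho$, divides none of these differences. The type $(\rho,\,c\bmod\rho)$ has a live element in the range. By Fact 4, $X$ contains a color congruent to $c$ modulo $\rho$, which contradicts the choice of $\rho$.

**Lemma 5** *For lower halfspaces and for dominance ranges in three dimensions, there are $L^2$-cover structures that use $L^{O(1)}$ time and space per update.*

Every halfspace is a lower halfspace with respect to one of the six axis directions, so six copies of the structure handle all halfspaces. Disks reduce to halfspaces by the lifting map $(x,y)\mapsto(x,y,x^2+y^2)$. For boxes, we start with the eight orientations of dominance ranges and apply Lemma 3 to each coordinate in turn. In all three cases Lemma 2 completes the construction.

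**Theorem 2** *For axis-parallel boxes in $\mathbb R^3$, halfspaces in $\mathbb R^3$, and disks in $\mathbb R^2$, there are $N\log^{O(1)}N$ space data structures that report the $k$ distinct colors in a query range in $O(\log^2N+k)$ expected time, with one-sided error probability at most $N^{-\gamma}$. They support insertions and deletions in $\log^{O(1)}N$ amortized time.*

## 5 Construction of the Cells

It remains to find the pattern of a query without testing the groups one by one. Afshani, Nekrich, and Staals [2] showed that the overlay of a few convex surfaces has near-linear size and can be searched by binary search on its levels. We follow their approach. We include a proof because we also need the construction time, the dominance case, and groups that share points.

**Lemma 6** *Let $G_1,\dots,G_M$, $M\ge2$, be sets of at most $n$ points each. In $n(M\log(2n))^{O(1)}$ time we can construct $O(nM^3)$ cells, each labeled with a subset of $\{1,\dots,M\}$, and a search structure. Given $q$, the structure finds a cell with the label $\{a:G_a(q)\neq\emptyset\}$ in $O(\log(nM)\log M)$ time.*

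*Proof*: We regard members of different groups as different objects and number all objects. At a point $u\in\mathbb R^2$, we order the objects with finite $f_p(u)$ by this value, breaking ties by number. The first object of a set $G$, if there is one, is the *leader* of $G$ at $u$. Let $F(p,G)$ be the region where $p$ is the leader of $G$. Queries will avoid all edges, so we ignore boundaries and regions with empty interior.

For halfspaces, these regions are the projected faces of a lower envelope of planes, and they are convex polygons. For dominance, $F(p,G)$ is the quadrant of $p$ minus the quadrants of the objects that precede $p$ by $z$-coordinate and number. It is bounded by two axis-parallel sides and a staircase. In both cases the regions of $G$ have $O(|G|)$ edges in total. They can be computed in $O(|G|\log(2|G|))$ time, by a convex hull algorithm or by a sweep in the $z$-direction.

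Fix $a$ and $p\in G_a$. Consider the $M$ polygons $F_b=F(p,G_a\cup G_b)$, $1\le b\le M$, which are all contained in $F_a$. Let $e_p$ be their total number of edges. An edge of one polygon crosses the boundary of another at most twice. For halfspaces this follows from convexity. For dominance it holds because an axis-parallel line meets each polygon in an interval.

Hence the edges form an arrangement with $O(e_pM)$ vertices. A plane sweep cuts $F_a$ into $O(1+e_pM)$ open trapezoids, possibly unbounded, such that each lies entirely inside or entirely outside every $F_b$. These trapezoids are the cells of $p$. A cell $\tau$ of $p$ stores $p$ and the label
$$I(\tau)=\{a\}\cup\{b:\tau\text{ lies outside }F_b\}.$$
We add one special cell with the empty label. For each pair $a,b$, the regions of $G_a\cup G_b$ have $O(n)$ edges, so $\sum_pe_p=O(nM^2)$. Thus there are $O(nM^3)$ cells, and the cells and labels are computed within the claimed time.

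Let $u$ be a point that lies on no edge of any region or cell. Sort the groups that have a leader at $u$ by the order of their leaders. Each such group $G_a$ has exactly one cell $\tau$ that contains $u$, and $\tau$ is a cell of its leader $p$. For $b\ne a$, we have $b\in I(\tau)$ if and only if $G_b$ has a leader that precedes $p$. So $I(\tau)$ is the prefix of the sorted order that ends with $a$.

It follows that for each $j\ge1$ the cells with $|I(\tau)|=j$ are disjoint. The point $u$ lies in one of them if and only if at least $j$ groups have a leader at $u$. For every $j$ we build a planar point location structure [22] on these cells. It has $O(\log(nM))$ query time and takes $O(\log(nM))$ preprocessing time per cell.

Given $q=(u,z)$, we locate the point $u'=u+(\eta,\eta^2)$ for a symbolic infinitesimal $\eta>0$. This point lies on no edge. For halfspaces $f_p(u')$ tends to $f_p(u)$ as $\eta\to0$, and for dominance the two values are equal. Hence the leader of a group at $u'$ minimizes $f_p(u)$ in its group, and these minima are non-decreasing in the sorted order at $u'$. A group without a leader at $u'$ has no point in the range. So $\{a:G_a(q)\neq\emptyset\}$ is a prefix of the sorted order at $u'$.

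This prefix has length at least $j$ if and only if $u'$ lies in a cell $\tau$ with $|I(\tau)|=j$ whose object $p$ satisfies $f_p(u)\le z$. We find the largest such $j$ by binary search, using $O(\log M)$ point location queries, and return the corresponding cell. If there is no such $j$, we return the special cell. $\square$

## 6 Conclusion

We have shown that colored range reporting can be made fully dynamic with polylogarithmic updates and constant expected time per color. The query time is optimal for rectangles. For three-dimensional boxes, halfspaces, and disks, the search overhead is $O(\log^2N)$.

Several questions remain. We did not optimize the update times, and the exponent in Theorem 2 is large. It would be interesting to combine the query time of Theorem 1 with the update time of [12]. We also do not know whether constant time per color is possible without error. In the plane, the only source of error is the checksum in Lemma 1.
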